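\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\Del}[2]{\textsc{Del}_{#1}[#2]}
\newcommand{\hyp}{\mathrm{NP}\not\subseteq\mathrm{coNP/poly}}

\begin{document}
\pagestyle{plain}
\title{Meta-Kernelization with Bounded Blocking Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For which graph classes $\CCC$ does \textsc{Vertex Cover} have a polynomial kernel when parameterized by the vertex-deletion distance to $\CCC$? A necessary condition is that the \emph{minimal blocking sets} of the graphs in $\CCC$ have bounded size. Bougeret, Jansen and Sau showed that this condition is sufficient for minor-closed classes.

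We show that it is sufficient for every \emph{hereditary} class of bounded treewidth, for \textsc{Vertex Cover} and more generally for hitting all cliques of a fixed size. For \textsc{Vertex Cover} this settles the question for all classes closed under topological minors and disjoint unions. With randomization, the result extends to classes of bounded bipartite-treewidth.

The method also applies to coloring problems. Assuming $\hyp$, \textsc{Odd Cycle Transversal} parameterized by the distance to a minor-closed class has a polynomial kernel exactly if the class has bounded elimination distance to forests. For deletion to $q$-colorable graphs with $q\geq 3$, the criterion is bounded treedepth.
\end{abstract}

\section{Introduction}

A kernelization shrinks an instance of a parameterized problem, in polynomial time, to an equivalent instance whose size depends only on the parameter. If the parameter is the solution size, this guarantee is useless on instances with large solutions. One therefore looks for polynomial kernels under \emph{structural} parameters. A standard choice is the size of a \emph{modulator}, a vertex set whose deletion leaves a graph from a fixed class $\CCC$.

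The main test case has been \textsc{Vertex Cover}. It has a polynomial kernel if $\CCC$ consists of forests~\cite{JB}, pseudoforests~\cite{FS} or graphs of bounded treedepth~\cite{BS}, and a randomized one for bipartite graphs~\cite{KW}. Hols, Kratsch and Pieterse~\cite{HKP} isolated a property that these classes share. A \emph{blocking set} of a graph is a vertex set contained in no minimum vertex cover. They proved that, under mild closure assumptions, a polynomial kernel can exist only if the inclusion-minimal blocking sets in $\CCC$ have bounded size. Such a bound does not suffice for arbitrary classes. For well-behaved classes they used it to reduce the \emph{number} of components outside the modulator, and they obtained kernels for classes of bounded elimination distance to, for instance, bipartite graphs.

This left open when a bound on blocking sets also allows one to reduce the \emph{size} of the components. The strongest answer known to us is due to Bougeret, Jansen and Sau~\cite{BJS}. For minor-closed $\CCC$, a polynomial kernel exists exactly if minimal blocking sets are bounded. Their kernel rests on a structural description of these classes by a parameter called bridge-depth. That description fails for hereditary classes, even for bipartite graphs of treewidth two. Later work gave kernels for hitting cliques on further special classes~\cite{BJS2}, dichotomies for hitting minors when $\CCC$ is minor-closed~\cite{DJ,BBS}, and a study of blocking sets as a source of lower bounds for hitting minors~\cite{GGH}.

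We answer the question for all hereditary classes of bounded treewidth, without any structural description of the class. Our results concern the following family of problems, where $q\geq1$ and $t\geq2$ are fixed.
\begin{quote}
$\Del{q,t}{\CCC}$\\
\emph{Instance}: A graph $G$, a set $R\subseteq V(G)$ with $G-R\in\CCC$, and an integer $r$.\\
\emph{Parameter}: $k=|R|$.\\
\emph{Question}: Can one delete at most $r$ vertices and color the others with $q$ colors so that no clique on $t$ vertices is monochromatic?
\end{quote}
For $q=1$ the task is to hit all copies of $K_t$, and $\Del{1,2}{\CCC}$ is \textsc{Vertex Cover}. Blocking sets for general $q$ and $t$ are defined in Section~\ref{sec:blocking}. Throughout, lower bounds assume $\hyp$.

\begin{theorem}\label{thm:cliques}
Let $t\geq2$, and let $\CCC$ be a hereditary class of bounded treewidth that is closed under disjoint unions. Then $\Del{1,t}{\CCC}$ has a polynomial kernel if and only if the minimal blocking sets of the graphs in $\CCC$ have bounded size.
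\end{theorem}

For several kinds of classes the assumption on treewidth can be dropped (Corollary~\ref{cor:classes}). For \textsc{Vertex Cover} these include the classes closed under topological minors.

Bipartite graphs have unbounded treewidth. To include them we use \emph{bipartite-treewidth}, a version of treewidth that does not charge for bipartite pieces at the leaves of the decomposition~\cite{EGHK,JKW}.

\begin{theorem}\label{thm:bip}
Let $\CCC$ be a hereditary class of bounded bipartite-treewidth whose minimal blocking sets have bounded size. Then $\Del{1,2}{\CCC}$ has a randomized polynomial kernel.
\end{theorem}

This covers both the classes of bounded bridge-depth and those of bounded elimination distance to bipartite graphs.

For $t=2$ the task is to make the graph $q$-colorable, and $q=2$ gives \textsc{Odd Cycle Transversal}. For that problem Jansen and Kratsch~\cite{JK1} found a polynomial kernel when $\CCC$ consists of bipartite graphs of bounded treewidth, and ruled one out for outerplanar graphs. We classify all minor-closed classes.

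\begin{theorem}\label{thm:color}
Let $\CCC$ be a minor-closed class.
\begin{enumerate}
\item $\Del{2,2}{\CCC}$ has a polynomial kernel if and only if $\CCC$ has bounded elimination distance to forests.
\item For $q\geq3$, $\Del{q,2}{\CCC}$ has a polynomial kernel if and only if $\CCC$ has bounded treedepth.
\end{enumerate}
\end{theorem}

The lower bound in the second part is essentially known~\cite{JK2}.

Our starting point is the scheme of Ganian, Slivovsky and Szeider~\cite{GSS}: split the graph into few parts, record what each kind of partial solution costs in each part, and replace the part by a representative of constant size. Their parts are modules, so the rest of the graph treats all vertices of a part alike. Here the modulator can constrain a part in exponentially many ways, and the table of costs is too large. We therefore cut $G-R$ into polynomially many parts such that every relevant coloring of $R$ raises the cost of each part by \emph{at most a constant}. Bounded blocking sets imply that a constant increase is caused by constantly many constraints. This lets us delete most edges between $R$ and the parts, after which the replacement goes through.

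Several ingredients are borrowed. Testing small subsets of the modulator for the extra cost they cause goes back to the chunks and conflicts of Jansen and Bodlaender~\cite{JB}. Our way of cutting a tree decomposition resembles the construction of near-protrusions in~\cite{FLMS}. The last step is a protrusion replacement in the sense of~\cite{Meta}. The new point is to tolerate a constant extra cost per part. Once that constant exceeds the size of a part's boundary, the extra costs of different parts add up, even inside one connected graph.

Our kernels need neither closure under disjoint unions nor an algorithm that recognizes $\CCC$. We do not settle the question for all hereditary classes of unbounded treewidth.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The integers $q$ and $t$ are constants.

\paragraph{Graphs.}
Graphs are finite and simple, and may have no vertices. For $W\subseteq V(H)$, the set $N_H(W)$ consists of the vertices outside $W$ with a neighbor in $W$. A class is \emph{hereditary} if it is closed under induced subgraphs. The \emph{elimination distance} of $H$ to a class is $0$ if $H$ belongs to the class. Otherwise, it is the maximum over the components if $H$ is disconnected, and one plus the minimum over the graphs $H-v$ if $H$ is connected. \emph{Treedepth} is the elimination distance to the graph without vertices.

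A \emph{necklace} of length $m$ consists of disjoint triangles $F_1,\dots,F_m$ and exactly one edge between $F_i$ and $F_{i+1}$ for each $i<m$.

\begin{theorem}[\cite{DJ}]\label{thm:necklace}
A minor-closed class of unbounded elimination distance to forests contains arbitrarily long necklaces.
\end{theorem}

\paragraph{Solutions.}
A \emph{solution} of a graph $G$ is a map $\chi\colon V(G)\to\{0,\dots,q\}$ such that no clique on $t$ vertices is \emph{monochromatic}, that is, mapped to a single nonzero color. Vertices of color $0$ are \emph{deleted}, and their number is the \emph{cost} of $\chi$. The minimum cost is $\opt(G)$. Deleting further vertices turns a solution into a solution.

\paragraph{Tree Decompositions.}
Let $p\geq1$. A \emph{$p$-decomposition} of $H$ is a tree decomposition over a tree $T$ of maximum degree at most three, together with a set of \emph{base vertices}. The base vertices induce a bipartite graph, each of them lies in exactly one bag, and every bag contains at most $p$ other vertices. In particular, two bags share at most $p$ vertices. A class has \emph{bounded bipartite-treewidth} if its graphs have $p$-decompositions for some constant $p$.

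\begin{theorem}[\cite{Bod,JKW}]\label{thm:dec}
For every class of bounded bipartite-treewidth there is a constant $p$ such that $p$-decompositions of its graphs can be computed in polynomial time. For a class of bounded treewidth this can be done without base vertices.
\end{theorem}

\paragraph{Kernels.}
A \emph{polynomial kernel} is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of size $k^{O(1)}$. A \emph{randomized} kernel may err with small probability. We treat $G-R\in\CCC$ as a promise and assume $k\geq1$.

\begin{theorem}[\cite{KW}]\label{thm:kw}
\textsc{Vertex Cover} has a randomized polynomial kernel when parameterized by the size of a given modulator to bipartite graphs.
\end{theorem}

In \textsc{$d$-Hitting Set} we are given a family of $d$-element subsets of an $n$-element universe and an integer $\kappa\leq n$. The question is whether at most $\kappa$ elements meet all sets of the family.

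\begin{theorem}[\cite{DvM}]\label{thm:dvm}
Assume $\hyp$, and let $d\geq2$ and $\varepsilon>0$. No polynomial-time algorithm maps instances of \textsc{$d$-Hitting Set} to equivalent instances, of any fixed problem, with $O(n^{d-\varepsilon})$ bits.
\end{theorem}

\section{Blocking Sets}\label{sec:blocking}

A colored modulator restricts the solutions of the remaining graph. We describe these restrictions as follows.

\begin{definition}
A \emph{demand} in a graph $H$ is a pair $(Q,c)$, where $Q$ is a clique with $1\leq|Q|<t$ and $c\in[q]$. A solution \emph{meets} the demand if some vertex of $Q$ does not have color $c$. For a set $\DDD$ of demands, $\opt(H,\DDD)$ is the minimum cost of a solution that meets all of them. The \emph{excess} of $\DDD$ is
\[\ex(H,\DDD)=\opt(H,\DDD)-\opt(H).\]
We call $\DDD$ a \emph{blocking set} if its excess is positive.
\end{definition}

When we apply this notation to an induced subgraph, we ignore the demands whose cliques are not contained in it. For $q=1$, a blocking set is a family of cliques that no optimal solution hits completely. For \textsc{Vertex Cover} we recover the notion from the introduction.

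We say that $\CCC$ has \emph{small witnesses} if for every $e$ there is a number $b(e)$ with the following property. Whenever $H\in\CCC$ and $\ex(H,\DDD)\geq e$, some subset of $\DDD$ of size at most $b(e)$ has excess at least $e$.

\begin{lemma}\label{lem:witness}
Let $q=1$, and let $\CCC$ be a hereditary class whose minimal blocking sets have size at most $\beta$. Then $\CCC$ has small witnesses. For $t=2$ one can take $b(e)=\beta e$.
\end{lemma}
\begin{proof}
We identify solutions with their sets of deleted vertices, and demands with their cliques. Put $b(0)=0$ and $b(e)=b(e-1)+\beta(t-1)^{b(e-1)}$.

Let $\ex(H,\DDD)\geq e\geq1$. By induction, some $\DDD_0\subseteq\DDD$ of size at most $b(e-1)$ has excess at least $e-1$. We may assume that its excess is exactly $e-1$. Let $s=\opt(H)+e-1$.

Consider the sets $U$ obtained by choosing one vertex from each clique of $\DDD_0$. There are at most $(t-1)^{b(e-1)}$ of them, and each satisfies $|U|+\opt(H-U)\geq s$. If equality holds, then the cliques of $\DDD$ that avoid $U$ form a blocking set of $H-U$, since $\opt(H,\DDD)>s$. As $H-U\in\CCC$, at most $\beta$ of them already do so. Add these cliques to $\DDD_0$ for every such $U$, and call the result $\DDD_1$. Then $|\DDD_1|\leq b(e)$.

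Suppose that a solution $X$ with $|X|\leq s$ meets $\DDD_1$. It contains one of the sets $U$. Then equality holds for $U$, and $X\setminus U$ is an optimal solution of $H-U$. It meets the blocking set chosen for $U$, a contradiction. \qed
\end{proof}

\subsection{Large Blocking Sets}

The next lemma gives all our lower bounds. For \textsc{Vertex Cover} it is due to~\cite{HKP}, and the proof follows the same pattern.

\begin{lemma}\label{lem:lower}
Let $q=1$ or $t=2$. Suppose that for every $m$ there is a graph $H$ with a minimal blocking set of size at least $m$ such that all disjoint unions of copies of $H$ belong to $\CCC$. Then $\Del{q,t}{\CCC}$ has no polynomial kernel.
\end{lemma}
\begin{proof}
Fix such a graph $H$ and minimal blocking set $\DDD$. After renaming the colors, the demands of color $1$ are $(Q_1,1),\dots,(Q_d,1)$ with $d\geq m/q$. We reduce from \textsc{$d$-Hitting Set}.

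The elements of the universe form an independent set. For each set $\{u_1,\dots,u_d\}$ of the family, in an arbitrary order, add $n+1$ copies of $H$. In each copy join $Q_i$ completely to $u_i$ for all $i\in[d]$. Then add auxiliary vertices as follows.

\emph{Case $q=1$.} For each $j\in[d]$ add a complete multipartite graph $A_j$ with $t-|Q_j|-1$ parts of size $n+1$. Join it completely to the universe and to all copies of $Q_j$.

We claim that every $t$-clique $K$ that is not inside a copy of $H$ contains $Q_i\cup\{u_i\}$ for some copy and some $i$. Indeed, $K$ contains at most one element, and it meets at most one $A_j$ and at most one copy. If it meets $A_j$, then counting vertices shows that it contains a copy of $Q_j$ and an element $u_i$. Hence $Q_j\subseteq Q_i$, and $i=j$ by the minimality of $\DDD$. If it meets no $A_j$, it consists of some $u_i$ and $t-1$ vertices of $Q_i$, that is, all of $Q_i$. Conversely, $Q_i\cup\{u_i\}$ forms a $t$-clique with one vertex from each part of $A_i$.

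\emph{Case $t=2$ and $q\geq2$.} Add a complete $q$-partite graph with parts $P_1,\dots,P_q$ of size $n+1$. Join the universe completely to $P_2\cup\dots\cup P_q$. For every demand $(\{x\},c)\in\DDD$ with $c\neq1$, join all copies of $x$ completely to $P_c$.

In both cases let $R$ consist of the universe and the auxiliary vertices. Let $r=\kappa+\ell\cdot\opt(H)$, where $\ell$ is the number of copies of $H$.

Given a hitting set of size at most $\kappa$, delete it. Give each $P_c$ color $c$, and give all other remaining vertices of $R$ color $1$. Each copy now has to meet only a proper subset of $\DDD$, which is possible at cost $\opt(H)$. The total cost is at most $r$.

Conversely, a solution of cost at most $r$ deletes at most $\kappa\leq n$ vertices of $R$, and it pays more than $\opt(H)$ in at most $n$ copies. So every auxiliary part has a surviving vertex. In the second case we can therefore rename the colors so that the survivors of $P_c$ have color $c$, and then all surviving elements have color $1$. If some set of the family had no deleted element, the solution would meet $\DDD$ in all of its $n+1$ copies. This is impossible, so the deleted elements form a hitting set.

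For fixed $H$ the reduction takes polynomial time and $|R|=O(n)$. Since $d$ can be arbitrarily large, a polynomial kernel would contradict Theorem~\ref{thm:dvm}. \qed
\end{proof}

\section{Kernels from Small Witnesses}\label{sec:kernel}

In this section $q$ and $t$ are arbitrary, and $\CCC$ is a hereditary class with the following properties.
\begin{enumerate}[label=(\Roman*),align=left]
\item For some constant $p$, a $p$-decomposition of each $H\in\CCC$ can be computed in polynomial time.\label{c1}
\item Given $H\in\CCC$ and a set $\DDD$ of demands, $\opt(H,\DDD)$ can be computed in polynomial time.\label{c2}
\item $\CCC$ has small witnesses.\label{c3}
\end{enumerate}
Put $h=4p+1$ and $b=\max\{1,b(1),\dots,b(h)\}$. Fix an instance $(G,R,r)$, let $H=G-R$, and fix a $p$-decomposition of $H$ with tree $T$.

A \emph{segment} is a subtree $P$ of $T$ that is joined to the rest of $T$ by at most two edges. There are $O(|V(T)|^2)$ segments. The \emph{interior} $\inter(P)$ is the set of vertices of $H$ that occur only in bags of $P$. We collect some standard facts.

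\begin{lemma}\label{lem:segments}
The following hold, and the objects in (2) and (3) can be found in polynomial time.
\begin{enumerate}[label=(\arabic*)]
\item For a segment $P$, the set $N_H(\inter(P))$ has at most $2p$ vertices, and each lies in the bag of a node adjacent to $P$. Disjoint segments have disjoint interiors with no edges between them.
\item Every family of segments has $k+1$ pairwise disjoint members, or there are at most $k$ nodes that meet all members.
\item Every $S\subseteq V(T)$ has a superset $S^*$ with $|S^*|\leq2|S|$ such that $T-S^*$ has at most $6|S|+1$ components, all of which are segments.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A vertex of $N_H(\inter(P))$ occurs in a bag of $P$ and in a bag outside $P$. So it lies in both bags of an edge leaving $P$. The last claim holds because adjacent vertices share a bag.

(2) Root $T$. Repeatedly choose a member whose top node is deepest, select this node, and discard all members that contain it. The chosen members are pairwise disjoint, and the selected nodes meet all members.

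(3) Root $T$ and close $S$ under lowest common ancestors. This adds at most $|S|$ nodes. Each component of $T-S^*$ has at most one neighbor above it and at most one below it. The number of components is at most $3|S^*|+1$ by the degree bound. \qed
\end{proof}

The excesses of disjoint segments add up, apart from a loss at the boundaries.

\begin{lemma}\label{lem:add}
Let $W_1,\dots,W_m$ be the interiors of pairwise disjoint segments. For every set $\DDD$ of demands,
\[\ex(H,\DDD)\geq\sum_{i=1}^m\bigl(\ex(H[W_i],\DDD)-2p\bigr).\]
\end{lemma}
\begin{proof}
Let $U=\bigcup_{i=1}^m N_H(W_i)$, and let $W_0$ consist of the vertices outside $U\cup W_1\cup\dots\cup W_m$. The sets $U,W_0,\dots,W_m$ partition $V(H)$, and no edge joins two different sets $W_i$. Deleting $U$ gives $\opt(H)\leq2pm+\sum_{i=0}^m\opt(H[W_i])$. Restricting a solution to the sets $W_i$ gives $\opt(H,\DDD)\geq\opt(H[W_0])+\sum_{i=1}^m\opt(H[W_i],\DDD)$. Subtract the first inequality from the second. \qed
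\end{proof}

We next describe the demands that arise from outside a set $W\subseteq V(H)$.

\begin{definition}
Let $U\subseteq V(G)\setminus W$. A \emph{label over $U$} is a pair $(A,c)$, where $A\subseteq U$ is a clique of $G$ with $1\leq|A|<t$ and $c\in[q]$. It is \emph{active} under a coloring if all vertices of $A$ have color $c$. For a set $Y$ of labels, $\DDD_W(Y)$ consists of all pairs $(Q,c)$ with $Q\subseteq W$ such that $A\cup Q$ is a $t$-clique of $G$ for some $(A,c)\in Y$. We write $\ex(W,Y)=\ex(H[W],\DDD_W(Y))$. A \emph{chunk} is a set of at most $b$ labels.
\end{definition}

We use two observations.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $U\supseteq N_G(W)$ is colored and $Y$ is the set of active labels over $U$. A coloring of $W$ leaves no monochromatic $t$-clique of $G$ that meets $W$ exactly if it is a solution of $H[W]$ that meets $\DDD_W(Y)$. The cheapest such coloring costs $\opt(H[W])+\ex(W,Y)$.\label{oa}
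\item If $\ex(W,Y)\geq e$ and $e\leq h$, then $\ex(W,Z)\geq e$ for some chunk $Z\subseteq Y$. This follows from \ref{c3}, since $H[W]\in\CCC$ and every demand comes from a single label.\label{ob}
\end{enumerate}

The following lemma is the main step.

\begin{lemma}\label{lem:sparse}
In polynomial time one can compute a graph $G'$, obtained from $G$ by deleting edges between $R$ and $V(H)$, and a set $S'$ of $O(k^{2(t-1)b+1})$ nodes of $T$, such that $\opt(G')=\opt(G)$ and every vertex of $N_{G'}(R)$ lies in a bag of $S'$.
\end{lemma}
\begin{proof}
We mark vertices of $H$. To \emph{certify} a pair $(W,Z)$, compute an inclusion-minimal subset of $\DDD_W(Z)$ whose excess in $H[W]$ is at least $\min\{\ex(W,Z),h\}$, and mark all vertices in its cliques. We call these demands certified. By \ref{c2} this takes polynomial time, and by \ref{c3} it marks at most $bt$ vertices.

Call a segment $P$ \emph{heavy} for a chunk $Z$ over $R$ if $\ex(\inter(P),Z)\geq2p+1$. Start with $S=\emptyset$ and proceed as follows.
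\begin{enumerate}
\item For each chunk $Z$ over $R$, apply Lemma~\ref{lem:segments}(2) to the segments that are heavy for $Z$. If it returns $k+1$ disjoint segments, call $Z$ \emph{costly} and certify $(\inter(P),Z)$ for each returned segment $P$. Otherwise add the at most $k$ returned nodes to $S$.
\item Compute $S^*$ by Lemma~\ref{lem:segments}(3), and mark all vertices in its bags. Call the interiors of the components of $T-S^*$ \emph{parts}.
\item For each part $W$ and each chunk $Z$ over $R\cup N_H(W)$, certify $(W,Z)$.
\item Obtain $G'$ by deleting all edges between $R$ and unmarked vertices of $H$.
\end{enumerate}
Let $S'$ consist of $S^*$ and, for each vertex marked by a certification, one node whose bag contains it. There are $O(k^{(t-1)b})$ chunks over any set of at most $k+2p$ vertices. So both $|S^*|$ and the number of parts are $O(k^{(t-1)b+1})$, and $S'$ has the claimed size.

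Each certified demand comes from a $t$-clique whose vertices outside $R$ are all marked. In Step~3 this uses that $N_H(W)$ lies in the bags of $S^*$. The clique is thus still present in $G'$. Consequently:
\begin{quote}
($*$) If $(W,Z)$ was certified and all labels of $Z$ are active under a solution of $G'$, then this solution meets the demands certified for $(W,Z)$.
\end{quote}

Clearly $\opt(G')\leq\opt(G)$. For the converse, let $\chi$ be an optimal solution of $G'$, and let $Y$ be its set of active labels over $R$.

\emph{No chunk $Z\subseteq Y$ is costly.} Otherwise, by ($*$), $\chi$ meets a set of demands that has excess at least $2p+1$ in the interiors of $k+1$ disjoint segments. By Lemma~\ref{lem:add}, its cost is at least $\opt(H)+k+1$. But deleting $R$ shows that $\opt(G')\leq\opt(H)+k$.

\emph{Every part $W$ satisfies $\ex(W,Y)\leq2p$.} Otherwise, by \ref{ob}, its segment is heavy for some chunk $Z\subseteq Y$. As $Z$ is not costly, this segment contains a node of $S$, a contradiction.

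Now let $W$ be a part, and let $Y_W$ be the set of active labels over $R\cup N_H(W)$. Put $e=\min\{\ex(W,Y_W),h\}$. By \ref{ob}, some chunk $Z\subseteq Y_W$ has $\ex(W,Z)\geq e$. The pair $(W,Z)$ was certified, so by ($*$),
\begin{equation}\label{eq:pay}
\chi\text{ deletes at least }\opt(H[W])+e\text{ vertices of }W.
\end{equation}

Suppose that $e=h$. Delete all of $N_H(W)$, so that $Y$ becomes the set of active labels over $R\cup N_H(W)$, and recolor $W$ optimally as in \ref{oa}. The result is a solution of $G'$ that deletes at most $2p+\opt(H[W])+2p$ vertices of $W\cup N_H(W)$. Since $h=4p+1$, it is cheaper than $\chi$ by \eqref{eq:pay}, a contradiction. Hence $e=\ex(W,Y_W)$.

By \eqref{eq:pay} and \ref{oa}, we can therefore recolor $W$ at no extra cost so that no monochromatic $t$-clique \emph{of $G$} meets $W$. The parts are disjoint and pairwise nonadjacent, so we can do this for all of them at once. A $t$-clique of $G$ that meets no part has all its vertices in $R$ or in bags of $S^*$. It is a clique of $G'$ and its colors have not changed. We have thus found a solution of $G$ of cost at most $\opt(G')$. \qed
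\end{proof}

It remains to replace the pieces that no longer have neighbors in $R$. Representatives are found by enumeration, as in~\cite{GSS}.

\begin{lemma}\label{lem:replace}
Let $F$ be a graph, and let $W\subseteq V(F)$ satisfy $F[W]\in\CCC$ and $|N_F(W)|\leq2p$. In polynomial time one can replace $W$ by a set $W'$ of constant size, with neighbors only in $W'\cup N_F(W)$, and compute the resulting change of the optimum.
\end{lemma}
\begin{proof}
Order the set $B=N_F(W)$. For $\sigma\colon B\to\{0,\dots,q\}$, let $\gamma(\sigma)$ be the least number of vertices of $W$ deleted by an extension of $\sigma$ to $W$ in which no monochromatic $t$-clique meets $W$. Put
\[\tau(\sigma)=\min\{\gamma(\sigma)-\opt(F[W]),\,2p+1\}.\]
The \emph{type} of $W$ consists of the ordered graph $F[B]$ and the table $\tau$. There are finitely many types. As in \ref{oa}, each $\gamma(\sigma)$ is the optimum of $F[W]$ under a set of demands, so the type can be computed by \ref{c2}. We have
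\begin{equation}\label{eq:type}
\opt(F)=\opt(F[W])+\min_\chi\bigl(\mathrm{cost}(\chi)+\tau(\chi|_B)\bigr),
\end{equation}
where $\chi$ ranges over the solutions of $F-W$. Without the truncation at $2p+1$ this is immediate. The truncation does not affect the minimum: if $\tau(\chi|_B)=2p+1$, then deleting $B$ raises the cost by at most $2p$ and lowers the table entry to $0$.

Enumerate the graphs extending $F[B]$ in a fixed order of increasing size, and compute their types by brute force. Stop at the first one whose set $W'$ of additional vertices has the type of $W$. Such a graph exists, and the length of the search depends only on the type. By \eqref{eq:type}, replacing $W$ by $W'$ changes the optimum by the difference between the optima of the graphs induced by $W'$ and $W$. \qed
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $\CCC$ be a hereditary class satisfying \ref{c1}--\ref{c3}. Given $(G,R,r)$, one can compute in polynomial time a graph $G''$, an integer $r''$ and a set $R''$ of $O(k^{2(t-1)b+1})$ vertices such that $G''-R''$ is bipartite, and $\opt(G)\leq r$ if and only if $\opt(G'')\leq r''$. If the decompositions in \ref{c1} have no base vertices, then $\Del{q,t}{\CCC}$ has a polynomial kernel.
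\end{proposition}
\begin{proof}
Compute $G'$ and $S'$ by Lemma~\ref{lem:sparse}, and enlarge $S'$ by Lemma~\ref{lem:segments}(3). The interior of a component of $T-S'$ has no neighbor in $R$ in the graph $G'$, so it has at most $2p$ neighbors in total. Replace these interiors one by one using Lemma~\ref{lem:replace}, adjusting $r$ each time. They are pairwise nonadjacent, so one replacement does not affect the others.

Let $R''$ consist of $R$, the new vertices, and the non-base vertices in bags of $S'$. It has the claimed size, and all other vertices of the resulting graph $G''$ are base vertices.

If there are no base vertices, then $R''=V(G'')$. The graph without vertices belongs to $\CCC$, so $(G'',R'',r'')$ is an instance of $\Del{q,t}{\CCC}$. We may assume $-1\leq r''\leq|R''|$, so its size is polynomial in $k$. \qed
\end{proof}

Every class of bounded treewidth satisfies \ref{c1} without base vertices, by Theorem~\ref{thm:dec}. It also satisfies \ref{c2}: every clique lies in a bag, so dynamic programming over the colorings of the bags computes $\opt(H,\DDD)$.

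\begin{proof}[of Theorem~\ref{thm:cliques}]
If minimal blocking sets are bounded, then Lemma~\ref{lem:witness} gives \ref{c3}, and Proposition~\ref{prop:kernel} gives the kernel. Otherwise Lemma~\ref{lem:lower} applies. \qed
\end{proof}

For \textsc{Vertex Cover}, with treewidth at most $w$ and minimal blocking sets of size at most $\beta$, the kernel has $O(k^{2\beta(4w+5)+1})$ vertices.

\begin{proof}[of Theorem~\ref{thm:bip}]
Theorem~\ref{thm:dec} gives \ref{c1}, and Lemma~\ref{lem:witness} gives \ref{c3}. For \ref{c2}, note that a demand just forces a vertex into the cover. We use dynamic programming over the choices for the at most $p$ non-base vertices of each bag. Given such a choice, the base vertices of the bag pose a vertex cover problem in a bipartite graph, which is solvable in polynomial time.

Now apply Proposition~\ref{prop:kernel} and then Theorem~\ref{thm:kw}. Take all vertices of the resulting graph as the modulator. \qed
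\end{proof}

\begin{example}
Replace each vertex of a bipartite graph by a clique on at most $s$ vertices, joining the cliques of adjacent vertices completely. A vertex set is blocking for \textsc{Vertex Cover} exactly if its removal lowers the independence number. Hence it blocks the new graph exactly if the cliques that it contains entirely block the old one. Minimal blocking sets of bipartite graphs have at most two vertices~\cite{HKP}, so those of the new graphs have at most $2s$. Starting from disjoint unions of paths with $s=2$, we obtain a class of treewidth three for which Theorem~\ref{thm:cliques} gives a kernel. Both its bridge-depth and its elimination distance to bipartite graphs are unbounded.
\end{example}

\begin{corollary}\label{cor:classes}
Let $\CCC$ be a hereditary class closed under disjoint unions. The equivalence of Theorem~\ref{thm:cliques} holds without a bound on treewidth in each of the following cases.
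\begin{enumerate}
\item $t\leq3$ and $\CCC$ is closed under topological minors.
\item $t\leq4$ and $\CCC$ is closed under minors.
\item The treewidth of the graphs in $\CCC$ is bounded by a function of their clique number. This holds, for example, for all classes of chordal graphs.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:cliques} and Lemma~\ref{lem:lower}, it suffices to show that unbounded treewidth implies unbounded minimal blocking sets.

In the third case $\CCC$ then contains all complete graphs. In $K_n$ with $n\geq t$, any $n-t+2$ single vertices form a minimal blocking set.

By the grid theorem~\cite{RS}, $\CCC$ contains all planar graphs of maximum degree three in the first case, and all planar graphs in the second. Take $m$ disjoint cliques of size $\max\{3,t\}$, choose distinct vertices $x_i,y_i$ in the $i$th clique, and add the edges $y_ix_{i+1}$. This graph belongs to $\CCC$.

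For $t\geq3$ its optimum is $m$. The $m+1$ disjoint cliques $\{x_1\},\{y_1,x_2\},\dots,\{y_{m-1},x_m\},\{y_m\}$ form a blocking set. Any $m$ of them are hit by one of the optimal solutions $\{x_1,\dots,x_j,y_{j+1},\dots,y_m\}$ with $0\leq j\leq m$.

For $t=2$ let $z_i$ be the third vertex of the $i$th triangle. Removing $\{x_1,y_m,z_1,\dots,z_m\}$ leaves a path on $2m-2$ vertices, so it lowers the independence number from $m$ to $m-1$. Every blocking subset contains each $z_i$, because $\{y_1,\dots,y_{i-1},z_i,x_{i+1},\dots,x_m\}$ is independent. \qed
\end{proof}

\section{Kernels for Coloring Problems}

In this section $t=2$, so a demand forbids one color at one vertex. For $q\geq2$, meeting a demand does not require a deletion, and the proof of Lemma~\ref{lem:witness} does not apply. We establish small witnesses directly.

Call a graph $H$ \emph{$\rho$-bounded} if the following holds for all sets of demands $\DDD_0\subseteq\DDD$. If $\opt(H,\DDD)>\opt(H,\DDD_0)$, then adding at most $\rho$ suitable demands of $\DDD$ to $\DDD_0$ already increases the optimum. Starting from $\DDD_0=\emptyset$ and repeating, we see that a class of $\rho$-bounded graphs has small witnesses with $b(e)=\rho e$.

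\begin{lemma}\label{lem:forest}
For $q=2$, every bipartite graph is $2$-bounded.
\end{lemma}
\begin{proof}
Exchange the names of the two colors on one side of the bipartition. A proper coloring is then a coloring that is constant on every component. Let $X_1$ and $X_2$ be the sets of vertices at which colors $1$ and $2$, respectively, are forbidden. A deletion set extends to a solution meeting the demands exactly if it meets all $X_1$--$X_2$ paths, including those with one vertex.

By Menger's theorem, the optimum is the maximum flow, under unit vertex capacities, from a source joined to $X_1$ to a sink joined to $X_2$. Each demand adds one arc at the source or at the sink. If $\DDD$ has a larger optimum than $\DDD_0$, then a maximum flow for $\DDD_0$ has an augmenting path in the network for $\DDD$. This path uses one arc at the source and one at the sink. The two corresponding demands suffice. \qed
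\end{proof}

The next induction parallels the one for \textsc{Vertex Cover} in~\cite{HKP}.

\begin{lemma}\label{lem:elim}
Let $\rho\geq1$. A graph of elimination distance at most $\eta$ to a class of $\rho$-bounded graphs is $(q+1)^\eta\rho$-bounded.
\end{lemma}
\begin{proof}
If the optimum of a disjoint union increases, then so does the optimum of one component. So it suffices to show that $H$ is $(q+1)\rho$-bounded whenever $H-v$ is $\rho$-bounded.

Let $\opt(H,\DDD)>\opt(H,\DDD_0)$. Consider each value $a\in\{0,\dots,q\}$ that some optimal solution for $\DDD_0$ takes at $v$. If $(\{v\},a)\in\DDD$, add this demand. Otherwise let $\EEE_a$ be the set of demands that forbid $a$ at the neighbors of $v$, with $\EEE_0=\emptyset$. The solutions of $H$ with value $a$ at $v$ correspond to the solutions of $H-v$ that meet $\EEE_a$. Hence
\[\opt(H-v,\DDD\cup\EEE_a)>\opt(H-v,\DDD_0\cup\EEE_a).\]
Add at most $\rho$ demands of $\DDD$ that increase the right-hand side.

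In total we have added at most $(q+1)\rho$ demands. Every optimal solution for $\DDD_0$ violates one of those added for its value at $v$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:color}]
Suppose that $\CCC$ satisfies the stated criterion. Then it is hereditary and has bounded treewidth, so \ref{c1} and \ref{c2} hold. For $q=2$, Lemmas~\ref{lem:forest} and~\ref{lem:elim} give \ref{c3}. For $q\geq3$, Lemma~\ref{lem:elim} gives \ref{c3}, since the graph without vertices is $1$-bounded. Proposition~\ref{prop:kernel} yields the kernel.

For the converse we verify the hypothesis of Lemma~\ref{lem:lower}.

Let $q=2$ and $m\geq3$. By Theorem~\ref{thm:necklace}, $\CCC$ contains arbitrarily long necklaces. Deleting edges splits them into necklaces of length $m$, of which there are finitely many up to isomorphism. So for some necklace $H$ of length $m$, all disjoint unions of copies of $H$ belong to $\CCC$.

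Each triangle $F_i$ of $H$ has a vertex $z_i$ with no neighbor outside $F_i$. Deleting all $z_i$ leaves a tree, so $\opt(H)=m$. Choose $x\in F_1-z_1$ and $y\in F_m-z_m$. Forbid both colors at every $z_i$. Also forbid one color at $x$ and one at $y$, so that neither proper $2$-coloring of the tree remains. These demands form a blocking set.

For $1<i<m$, omit the demands at $z_i$. In place of $z_i$ we can now delete the end in $F_i$ of the edge from $F_{i-1}$. This leaves a forest with $x$ and $y$ in different components, so the other demands can be met at cost $m$. Hence every minimal blocking subset has at least $m-2$ demands.

Let $q\geq3$. A minor-closed class of unbounded treedepth contains all paths, and hence all their disjoint unions. Take a path on an odd number $m\geq3$ of vertices, whose optimum is $0$. Forbid the colors $3,\dots,q$ everywhere, color $2$ at the first vertex, and color $1$ at the last. This is a blocking set. If we omit the demands at one inner vertex, that vertex can take color $3$ and no deletion is needed. Again every minimal blocking subset has at least $m-2$ demands. \qed
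\end{proof}

\section{Conclusion}

For hereditary classes of bounded treewidth that are closed under disjoint unions, large minimal blocking sets are the only obstacle to a polynomial kernel for \textsc{Vertex Cover} and for hitting cliques. The kernelization depends on the class only through two numbers, its treewidth and the size of its minimal blocking sets. The same algorithm yields the classifications for \textsc{Odd Cycle Transversal} and deletion to $q$-colorable graphs on minor-closed classes.

We mention two open questions. First, do bounded minimal blocking sets suffice for every hereditary class on which \textsc{Vertex Cover} is solvable in polynomial time? Classes of bounded rank-width are a natural next case. Our proof does not cover them, because a part can no longer be separated from the rest by deleting a constant number of vertices. Second, does Lemma~\ref{lem:witness} hold for $t=2$ and $q\geq2$ on classes of bounded treewidth? If so, Theorem~\ref{thm:cliques} would extend to these coloring problems.

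\end{document}
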